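\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of regularity for HSL graphs]{A Short Proof of Regularity for H\"older continuous Hamiltonian Stationary Lagrangian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya and Ogden showed that a Hamiltonian stationary Lagrangian graph in $\C^n$ with supercritical phase is smooth if it is H\"older continuous with exponent greater than $\frac13$. We give a short proof of this theorem. After the usual rotation, the argument reduces to one application of Taylor's formula to a symmetric chord of the graph. This step treats all exponents at once, uses neither degree theory nor convexity, and gives an explicit Hessian estimate.
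\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian stationary Lagrangian (HSL) graph may be a smooth submanifold and still have a singular potential, because a tangent direction may be vertical. In this note we give an elementary reason why H\"older continuity with exponent above $\frac13$ rules this out, and obtain a short proof of the regularity theorem of Bhattacharya-Ogden \cite{BO}.

Let $u$ be a function on the unit ball $B_1\subset\R^n$, and let
\[
L_u=\{(x,Du(x))\mid x\in B_1\}\subset\R^n\times\R^n=\C^n
\]
be its gradient graph. The induced metric and the Lagrangian phase are
\[
g=I_n+(D^2u)^2,\qquad \Theta=\sum_{i=1}^n\arctan\lambda_i,
\]
where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $D^2u$. The volume of $L_u$ is critical under Hamiltonian variations when $u$ solves the \textit{Hamiltonian stationary equation} (see \cite{Oh})
\begin{equation}\label{hstat}
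\Delta_g\Theta=0 .
\end{equation}
For $n=1$ the graphs are segments and circular arcs, so we assume $n\ge2$. We take the following conditions from \cite[Definition 1]{BO}.

\begin{definition}\label{def}
A function $u\in C^1(B_1)$ is a weak solution of \eqref{hstat} if $u\in W^{2,1}(B_1)$, $\sqrt{\det g}\in L^1(B_1)$, $\Theta\in W^{1,2}(B_1)$, and the phase is weakly harmonic on $L_u$:
\begin{equation}\label{weak}
\int_{L_u}\langle\nabla_g\Theta,\nabla_g\eta\rangle\,d\mathcal H^n=0
\qquad\text{for all }\eta\in C_c^\infty(B_1\times\R^n).
\end{equation}
\end{definition}

The graphs considered below are Lipschitz submanifolds, and ``weakly harmonic'' has its usual meaning on them: the phase of the tangent plane lies in $W^{1,2}_{\mathrm{loc}}(L_u)$, and $\nabla_g\Theta$ is its weak gradient. A vertical direction contributes $\pm\frac\pi2$ to the phase, according to the sign of $\Theta$.

The result we prove is \cite[Theorem 1.1]{BO}, with the additional estimate \eqref{hessian}.

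\begin{theorem}\label{main}
Fix $\beta\in(\frac13,1)$ and $\delta>0$. Suppose that $u\in C^{1,\beta}(B_1)$ is a weak solution of \eqref{hstat} and that $|\Theta|\ge(n-2)\frac\pi2+\delta$ a.e.\ in $B_1$. Then $u\in C^\infty(B_{1/2})$, and for all $k\ge2$ and $\alpha\in(0,1)$,
\begin{equation}\label{higher}
\|u\|_{C^{k,\alpha}(B_{1/2})}\le C\big(\alpha,\beta,k,n,\delta,\|u\|_{C^{1,\beta}(B_1)}\big).
\end{equation}
Moreover,
\begin{equation}\label{hessian}
\|D^2u\|_{L^\infty(B_{1/2})}\le C(\beta,n,\delta)\big(1+[Du]_{C^\beta(B_1)}\big)^{\frac{2}{3\beta-1}} .
\end{equation}
\end{theorem}

\begin{remark}
The meaning of $\nabla_g\Theta$ in \eqref{weak} is left implicit in \cite{BO}. The meaning given above is the one used in the proof there: it says exactly that the rotated potential is locally a weak solution in the sense of Chen-Warren \cite{CW}. The singular solutions of \cite{BO} satisfy it. We make no claim about weaker readings of \eqref{weak}. In fact, Section \ref{Sec_example} shows that the theorem is false if the phase is differentiated only as a function of $x$.
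\end{remark}

We briefly recall the earlier work. Chen-Warren \cite{CW} proved that $C^{1,1}$ weak solutions with supercritical phase are smooth, with estimates that depend on a bound for the Hessian. Bhattacharya-Ogden \cite{BO} weakened the assumption to $C^{1,\beta}$ with $\beta>\frac13$, and constructed singular $C^{1,\frac13}$ solutions. More recently, Ding \cite{Ding} proved curvature estimates for locally Lipschitz HSL graphs with critical or supercritical phase. Such estimates do not control the Hessian, as the examples of \cite{BO} show.

The proof in \cite{BO} starts by rotating the graph as in Yuan \cite{Yuan} and applying \cite{CW}, which shows that $L_u$ is a smooth submanifold. We keep this first step. The remaining task, and the source of the exponent $\frac13$, is to exclude vertical tangents. In \cite{BO} this is done separately for $\beta>\frac12$, $\beta=\frac12$ and $\frac13<\beta<\frac12$, using a lemma that improves H\"older exponents and a parity argument for the topological degree. A second route, the closest to ours, is an argument of Bhattacharya-Shankar \cite[Theorem 4.1]{BS}, which Fan \cite[Section 4.2]{Fan} recently applied to the special Lagrangian equation. It compares the growth of a convex $C^{1,\beta}$ function with that of its Legendre transform, and shows for $\beta>\frac13$ that a smooth transform has nondegenerate Hessian. The idea of testing H\"older continuity against smoothness in the rotated coordinates belongs to these works. Our contribution is a more direct way to make the test, which also produces the Hessian bound needed for \eqref{higher}.

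\subsection{Main idea: symmetric chords}
Suppose that a smooth curve $(x(t),y(t))$ in $L_u$ is vertical at $t=0$, so that $x'(0)=0$ and $|y'(0)|=1$. Comparing the times $t$ and $0$ gives $x(t)-x(0)=O(t^2)$, which only excludes $\beta>\frac12$. To go further one seems to need information about the quadratic term, from topology or from convexity. We compare the times $t$ and $-t$ instead. The quadratic term then cancels, whatever it is:
\[
|x(t)-x(-t)|=O(t^3),\qquad |y(t)-y(-t)|=2t+O(t^3)\qquad\text{as } t\downarrow0 .
\]
Thus $y$ cannot be a $C^\beta$ function of $x$ for any $\beta>\frac13$.

\subsection*{Organization}
Section \ref{Sec_proof} contains the whole proof of Theorem \ref{main}. Section \ref{Sec_example} gives an example concerning Definition \ref{def} and is not used in the proof.

\section{Regularity above the exponent one third}\label{Sec_proof}

\subsection*{Notation}
We write $B_r(p)$ for the open ball of radius $r$ about $p$, and $B_r=B_r(0)$. Matrices and higher derivatives carry the operator norm.

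\medskip

We begin with the quantitative form of the observation above.

\begin{lemma}\label{chord}
Let $\beta\in(\frac13,1)$, $r\in(0,1]$ and $H,M\ge1$. Suppose that $X\in C^3(B_r(p);\R^n)$ satisfies $|D^3X|\le M$ and
\begin{equation}\label{invholder}
|q-q'|\le H\,|X(q)-X(q')|^\beta\qquad\text{for all }q,q'\in B_r(p).
\end{equation}
Then $|DX(p)e|\ge r^2(2HM)^{-\frac2{3\beta-1}}$ for every unit vector $e$.
\end{lemma}

\begin{proof}
Let $t=r(2HM)^{-\frac1{3\beta-1}}<r$. The Taylor expansions of $X(p+te)$ and $X(p-te)$ have the same quadratic term, so
\[
|X(p+te)-X(p-te)|\le 2t\,|DX(p)e|+\tfrac13Mt^3 .
\]
If $|DX(p)e|<t^2$, the right side is at most $3Mt^3$, and \eqref{invholder} gives the contradiction
\[
2t\le H(3Mt^3)^\beta\le 3HM\,t^{3\beta-1}\cdot t\le\tfrac32t. \qedhere
\]
\end{proof}

We will apply the lemma to the map that takes the rotated coordinates back to the original ones. As in \cite{BO}, the smoothness of this map comes from the following theorem on potentials with bounded Hessian.

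\begin{theorem}[{Chen-Warren \cite[Theorem 1.2]{CW}}]\label{CWthm}
Let $w\in C^{1,1}(B_1)$ have induced metric $g$ and phase $\Theta\in W^{1,2}(B_1)$. Suppose that $\partial_i(\sqrt{\det g}\,g^{ij}\partial_j\Theta)=0$ weakly, and that $\Theta\ge(n-2)\frac\pi2+\delta$ a.e.\ for some $\delta>0$. Then $w$ is smooth in $B_{1/2}$, and for every $k\geq2$,
\[
\|w\|_{C^k(B_{1/2})}\le C\big(k,n,\delta,\|w\|_{C^{1,1}(B_1)}\big).
\]
\end{theorem}

Next we carry out the rotation, in the form given by Chen-Shankar-Yuan \cite{CSY}; see also \cite{Yuan} and \cite[Section 4]{CW}. This step is not new, and it does not use H\"older continuity. We include the details in order to follow the constants.

\begin{proposition}\label{rotation}
Let $u$ be a weak solution of \eqref{hstat} with $\Theta\ge(n-2)\frac\pi2+\delta$ a.e.\ in $B_1$, where $0<\delta\le\frac\pi2$. Set
\[
\varphi=\frac{\delta}{2n},\qquad c=\cos\varphi,\qquad s=\sin\varphi,\qquad T(x)=cx+sDu(x).
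\]
Then $T$ is injective. For each $p\in T(B_{1/2})$, the inverse $X=T^{-1}$ is defined and smooth on $B_{1/10}(p)$, where it satisfies
\begin{equation}\label{Xbounds}
|D^kX|\le C(k,n,\delta)\qquad\text{for all }k\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{The rotated graph.} The phase bound gives $\arctan\lambda_i\geq\delta-\frac\pi2$ for each $i$, so $D^2u\ge-(\cot\delta) I_n$ a.e. Since $u\in W^{2,1}$, this also holds in the sense of distributions. Hence $v=su+\frac c2|x|^2$ satisfies
\[
D^2v\ge\frac{\sin(\delta-\varphi)}{\sin\delta}\,I_n\ge\frac12I_n ,
\]
and its gradient $T$ satisfies $\langle T(x)-T(x'),x-x'\rangle\ge\frac12|x-x'|^2$. Thus $T$ has a $2$-Lipschitz inverse $X$ on $U=T(B_1)$. Also,
\begin{equation}\label{ball}
B_{\rho/2}(T(x_0))\subset U\qquad\text{whenever }\overline{B_\rho(x_0)}\subset B_1 .
\end{equation}
Indeed, for $q\in B_{\rho/2}(T(x_0))$ the function $v(x)-q\cdot x$ has positive outward derivative on $\partial B_\rho(x_0)$, so it has an interior minimum, at which $T(x)=q$.

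On the open set $U$, the map $X$ is the gradient of the Legendre transform $v^*$. Put $\bar u(q)=\frac1s\big(\frac c2|q|^2-v^*(q)\big)$. At $q=T(x)$ we have
\begin{equation}\label{Dubar}
D\bar u(q)=\frac{cq-X(q)}{s}=-sx+cDu(x).
\end{equation}
So the gradient graph of $\bar u$ is $e^{-i\varphi}L_u$. Since $0\le DX\le2I_n$ a.e., we have
\begin{equation}\label{C11}
-\tfrac2s\,I_n\le D^2\bar u\le(\cot\varphi) I_n\qquad\text{a.e.\ in }U.
\end{equation}
In particular, $L_u$ is a Lipschitz submanifold.

\textit{The rotated equation.} Let $\bar g$, $\bar\lambda_i$ and $\bar\Theta$ be the metric, Hessian eigenvalues and phase of $\bar u$. The angles of the tangent plane of $L_u$ are $\arctan\bar\lambda_i+\varphi$, and they lie in $(-\frac\pi2,\frac\pi2]$ by \eqref{C11}. Thus $\bar\Theta=\Theta-\frac\delta2$ at corresponding points of the two graphs. Any $\zeta\in C_c^\infty(U)$ gives a test function in \eqref{weak}, namely $\zeta(cx+sy)$ times a cutoff equal to $1$ near the compact part of $L_u$ above $X(\operatorname{supp}\zeta)$. Since the rotation is an isometry, $\bar\Theta\in W^{1,2}_{\mathrm{loc}}(U)$ is a weak solution of the uniformly elliptic equation
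\[
\partial_i\big(\sqrt{\det\bar g}\,\bar g^{ij}\partial_j\bar\Theta\big)=0 .
\]
By the De Giorgi-Nash theorem we may take $\bar\Theta$ to be continuous. The Lipschitz map $X$ sends null sets to null sets, so $\bar\Theta(T(x))=\Theta(x)-\frac\delta2$ for a.e.\ $x\in B_1$. By continuity, $\bar\Theta\ge(n-2)\frac\pi2+\frac\delta2$ on all of $U$.

Now let $p\in T(B_{1/2})$. By \eqref{ball}, $B_{1/4}(p)\subset U$. Subtract from $\bar u$ its affine part at $p$, and apply Theorem \ref{CWthm}, rescaled to $B_{1/5}(p)$. In view of \eqref{C11}, this gives $|D^{k+1}\bar u|\le C(k,n,\delta)$ on $B_{1/10}(p)$ for all $k\ge1$. Then \eqref{Xbounds} follows from \eqref{Dubar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\Theta\in W^{1,2}(B_1)$ omits the interval $(-\delta,\delta)$, so it has one sign a.e. Replacing $u$ by $-u$ and decreasing $\delta$ if necessary, we may apply Proposition \ref{rotation}. With $H=2+[Du]_{C^\beta(B_1)}$ we have
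\[
|T(x)-T(x')|\le H|x-x'|^\beta\qquad\text{for all }x,x'\in B_1,
\]
which is \eqref{invholder} for $X=T^{-1}$. Let $x_0\in B_{1/2}$ and $p=T(x_0)$. By \eqref{Xbounds}, Lemma \ref{chord} applies with $r=\frac1{10}$ and $M=M(n,\delta)$. Hence $DX(p)$ is invertible, and
\begin{equation}\label{inverse}
|DX(p)^{-1}|\le100\,(2HM)^{\frac2{3\beta-1}} .
\end{equation}
By the inverse function theorem, $T$ is smooth near $x_0$. Therefore $u$ is smooth there too, and
\[
cI_n+sD^2u=DT=(DX)^{-1}\circ T .
\]
Together with \eqref{inverse}, this proves \eqref{hessian}. Differentiating the identity repeatedly expresses each higher derivative of $u$ at $x_0$ as a polynomial in the entries of $DX(p)^{-1}$ and the derivatives of $X$ at $p$. These are bounded by \eqref{inverse} and \eqref{Xbounds}, uniformly in $x_0\in B_{1/2}$. The bounds up to order $k+1$ give \eqref{higher}.
\end{proof}

We close this section with a comment on the constants.

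\begin{remark}
For $n\ge3$ the power in \eqref{hessian} cannot be lowered. Take the convex $C^{1,\frac13}$ solution of \cite[Theorem 1.2]{BO}, whose graph is smooth and has a vertical direction at the origin. Rotating it down by a small angle $\varepsilon$ gives smooth, uniformly supercritical solutions $u_\varepsilon$ on a fixed ball, with
\[
\|D^2u_\varepsilon\|_{L^\infty}=|D^2u_\varepsilon(0)|=\cot\varepsilon .
\]
By convexity, the rotation multiplies horizontal distances on the graph by at least $\cos\varepsilon$. Hence $[Du_\varepsilon]_{C^{1/3}}\le C$, and interpolation gives $[Du_\varepsilon]_{C^\beta}\le C\varepsilon^{-(3\beta-1)/2}$, which proves the claim. The choice $\beta=\frac13+|\log\varepsilon|^{-1}$ also shows that the dependence of \eqref{higher} on $\beta$, which is implicit in \cite{BO}, is necessary.
\end{remark}

\section{A singular almost everywhere solution}\label{Sec_example}

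In this section we show why the phase in \eqref{weak} must be regarded as a function on $L_u$. The construction is of staircase type, in the spirit of the convex functions of Liu-Mal\'y \cite{LM}.

\begin{proposition}
There is a convex function $u$ on $B_1\subset\R^2$, lying in $W^{2,1}\cap C^{1,\beta}$ for every $\beta<1$, such that $\det D^2u=1$ a.e.\ and $D^2u\notin L^\infty(B_{1/2})$.
\end{proposition}

\begin{proof}
Let $a_j=\sqrt{1+4^j}$. Suppose that on a disk of radius $R$ a function equals $\frac12a_jr^2$ plus an affine function, where $r$ is the distance to the center. Replace $\frac12a_jr^2$ by $h(r)$, where $h(R)=\frac12a_jR^2$ and
\[
h'(r)=\begin{cases}a_{j+1}r,&0\le r\le R/2,\\ \sqrt{r^2+4^jR^2},&R/2\le r\le R.\end{cases}
\]
The derivatives match at $r=R/2$ and at $r=R$, and the gradient changes by at most $a_jR$. On the inner disk the new Hessian is $a_{j+1}I_2$. On the annulus its eigenvalues are $h'/r\in[a_j,a_{j+1}]$ and $h''=r/h'$, so its determinant is $1$.

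Start with $u_0=\frac12a_0|x|^2$ and $E_0=B_1$. Given $u_j$ and an open set $E_j$ on which $D^2u_j=a_jI_2$, fill $E_j$ up to a null set with disjoint closed disks of radii at most $2^{-j^2-3}$. Make the replacement in each disk to obtain $u_{j+1}$, and let $E_{j+1}$ be the union of the open inner disks. Then $|E_j|=4^{-j}\pi$, and $w_j=u_{j+1}-u_j$ is a $C^{1,1}$ function with
\[
|w_j|+|Dw_j|\le C2^{j-j^2},\qquad |D^2w_j|\le C2^j\chi_{E_j}\quad\text{a.e.}
\]
Hence $\|D^2w_j\|_{L^1}\le C2^{-j}$ and $[Dw_j]_{C^\beta}\le C2^{j-(1-\beta)j^2}$. So the convex functions $u_j$ converge to a limit $u$ in $W^{2,1}\cap C^{1,\beta}$ for every $\beta<1$.

Almost every point lies in one of the annuli, and no annulus is altered at a later stage. Thus $\det D^2u=1$ a.e. One of the initial disks lies in $B_{1/2}$. It contains annuli of every stage $j$, and on these $|D^2u|\ge a_j$.
\end{proof}

For this function, $\sqrt{\det g}=\Delta u\in L^1(B_1)$, and $\Theta=\frac\pi2$ a.e.\ in $B_1$, which is supercritical. If $\nabla_g\Theta$ were computed from the $x$-derivatives of $\Theta$ alone, it would vanish and \eqref{weak} would hold, although $u$ is not smooth in $B_{1/2}$. That computation ignores the part of $L_u$ which lies above a null subset of $B_1$.

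\begin{thebibliography}{CSY}

\bibitem[BO]{BO}
A.~Bhattacharya and W.~J.~Ogden, \emph{Optimal regularity for H\"older continuous Hamiltonian stationary Lagrangian graphs}, arXiv:2510.22756 (2025).

\bibitem[BS]{BS}
A.~Bhattacharya and R.~Shankar, \emph{Optimal regularity for Lagrangian mean curvature type equations}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2009.04613.

\bibitem[CSY]{CSY}
J.~Chen, R.~Shankar, and Y.~Yuan, \emph{Regularity for convex viscosity solutions of special Lagrangian equation}, Comm. Pure Appl. Math. \textbf{76} (2023); arXiv:1911.05452.

\bibitem[CW]{CW}
J.~Chen and M.~Warren, \emph{On the regularity of Hamiltonian stationary Lagrangian submanifolds}, Adv. Math. \textbf{343} (2019), 316--352.

\bibitem[D]{Ding}
Q.~Ding, \emph{Hamiltonian stationary Lagrangian currents in Ricci-flat K\"ahler manifolds}, arXiv:2609.14444 (2026).

\bibitem[F]{Fan}
Z.~Fan, \emph{Geometric regularity for semi-convex viscosity solutions to the special Lagrangian equation}, arXiv:2609.07458 (2026).

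\bibitem[LM]{LM}
Z.~Liu and J.~Mal\'y, \emph{A strictly convex Sobolev function with null Hessian minors}, Calc. Var. Partial Differential Equations \textbf{55} (2016).

\bibitem[O]{Oh}
Y.-G.~Oh, \emph{Volume minimization of Lagrangian submanifolds under Hamiltonian deformations}, Math. Z. \textbf{212} (1993), 175--192.

\bibitem[Y]{Yuan}
Y.~Yuan, \emph{A Bernstein problem for special Lagrangian equations}, Invent. Math. \textbf{150} (2002), 117--125.

\end{thebibliography}

\end{document}
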